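# Schensted deletion from a rank-one perturbation: a short proof of Xu's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu's theorem says that the WKB limit of the connection matrix of the quantum confluent hypergeometric equation, at the caterpillar point, is Schensted deletion. We give a short, elementary proof that never solves the equation. On a multiplicity space, each factor of the connection matrix is governed by a rank-one perturbation of a symmetric matrix. An eigenvalue slides to the nearest pole of a rational function, and this slide is one step of the deletion algorithm. The proof also gives an $O(1/h)$ error bound and the sign of the limit, and it corrects an orientation convention in the original statement.

## 1. The theorem

### Connection matrices

Let $h>0$ and $\kappa=h/2\pi$. Let $U,T$ be Hermitian matrices, and let $T^\circ$ be the block-diagonal part of $T$ with respect to the eigenspaces of $U$. The equation

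$$
\frac{dF}{dz}=i\Big(hU-\frac{\kappa T}{z}\Big)F,\qquad z>0, \tag{1}
$$

has unique solutions $F_0,F_\infty$ with

$$
F_0-z^{-i\kappa T}\to0\quad(z\to0),\qquad 
F_\infty-e^{ihUz}z^{-i\kappa T^\circ}\to0\quad(z\to\infty).
$$

This is standard, and is reproved in the Appendix. Both solutions are unitary, because $F^*F$ is constant. So the *connection matrix* $C(U,T)=F_\infty^{-1}F_0$ is unitary. It equals $1$ if $U$ and $T$ commute. On a subspace invariant under $U$ and $T$, it restricts to the connection matrix of the restricted pair.

Let $V=\mathbb C^n$, with basis $v_1,\dots,v_n$ and matrix units $E_{lm}$. Let $L(\lambda)$ be the irreducible $\mathfrak{gl}_n$-module whose highest weight is the partition $\lambda$, with an inner product such that $e_{lm}^*=e_{ml}$. On $L(\lambda)\otimes V$ put

$$
E_k=1\otimes E_{kk},\qquad T_k=\sum_{l,m\le k}e_{ml}\otimes E_{lm}+\sum_{l>k}e_{ll}\otimes E_{ll}.
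$$

The quantum confluent hypergeometric equation is (1) with $U=\sum_k u_kE_k$ and $T=T_n$. Write $C(u)$ for its connection matrix. For $\varepsilon=\pm1$, the *connection matrix at the caterpillar point* is

$$
C^\varepsilon=C_2C_3\cdots C_n,\qquad C_k=C(\varepsilon E_k,T_k). \tag{2}
$$

It is the regularized limit of $C(u)$ as all ratios $(u_{k+1}-u_k)/(u_k-u_{k-1})$ tend to infinity in the chamber $\varepsilon u_1<\dots<\varepsilon u_n$. The original proof starts from the product (2), which [X1, §3.2] quotes from [X2]. We start from it too. For completeness, the Appendix derives it directly.

### Tableaux

We use three textbook facts (see [GW]). Write $\nu\prec\lambda$ if $\lambda_r\ge\nu_r\ge\lambda_{r+1}$ for $1\le r<n$, and write $\square_a$ for a box in row $a$.

* **Branching.** As a $\mathfrak{gl}_{n-1}$-module, $L(\lambda)=\bigoplus_{\nu\prec\lambda}L(\nu)$.
* **Pieri.** $L(\lambda)\otimes V=\bigoplus_aL(\lambda+\square_a)$, summed over the $a$ for which $\lambda+\square_a$ is a partition.
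* **Casimir.** The element $\sum e_{lm}e_{ml}$ acts on $L(\lambda)$ by $\sum_k\lambda_k(\lambda_k+n+1-2k)$.

The operator $2T_n$ is the Casimir of the tensor product minus the Casimirs of its two factors. Hence

$$
T_n\ \text{ acts on }\ L(\lambda+\square_a)\subset L(\lambda)\otimes V\ \text{ by the scalar }\ \zeta_a=\lambda_a+1-a. \tag{3}
$$

Iterated branching gives the orthonormal Gelfand–Tsetlin (GT) basis $\xi_S$, indexed by semistandard tableaux with entries at most $n$. For each $k$, the vector $\xi_S$ lies in a $\mathfrak{gl}_k$-summand whose highest weight is the shape formed by the entries $\le k$. All these modules and decompositions are defined over $\mathbb R$. We take the GT vectors real, so each is determined up to sign.

*Schensted deletion* [Fu] removes a corner box from $S$ and picks up its entry. It then proceeds in one of two ways.

* **Row deletion.** Carry the letter $t$ to the row above. Exchange it with the rightmost entry $<t$, and repeat.
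* **Column deletion.** Carry the letter $t$ to the column on the left. Exchange it with the lowest entry $\le t$, and repeat.

Eventually a letter $j$ leaves the first row or column, and a tableau $R$ remains. These procedures are inverse to row and column insertion.

### Statement

Let $C$ be a unitary operator depending on $h$, and let $x,y$ be real unit vectors. We say that **$C$ carries $x$ to $y$** if $\langle x,y\rangle\neq0$ and there is a real number $\theta$, independent of $h$, such that

$$
C\,e^{ih\theta}x=\operatorname{sgn}\langle x,y\rangle\;y+O(1/h)\qquad(h\to+\infty).
$$

This property does not depend on the signs of $x$ and $y$.

**Theorem.** *Let $S$ be any semistandard tableau of shape $\mu=\lambda+\square_a$, with GT vector $\xi_S\in L(\mu)\subset L(\lambda)\otimes V$. Let $(R,j)$ be obtained by deleting the box $\mu/\lambda$, using row deletion if $\varepsilon=-1$ and column deletion if $\varepsilon=+1$. Then $C^\varepsilon$ carries $\xi_S$ to $\xi_R\otimes v_j$.*

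With the bases of [X1], the sign is $+1$ for columns and $(-1)^{a-1}$ for rows (see §5). It does not depend on $S$, so it can be absorbed into the embedding of $L(\mu)$. This gives

$$
\lim_{h\to+\infty}C^\varepsilon e^{ih\theta}\xi_S=\xi_R\otimes v_j ,
$$

which is Xu's main theorem [X1, Theorems 1.3 and 5.1].

One correction to the printed statement is necessary. It pairs row deletion with the chamber $u_1<\dots<u_n$. That chamber gives column deletion, and the opposite chamber gives row deletion. We prove both cases, and §5 confirms the orientation independently in a $2\times2$ example.

### Previous work and what is new

To my knowledge, the only previous proof is that of [X1]. Starting from (2), it uses:

1. a diagonalization of each $T_k$ by quantum minors;
2. the solution of each factor equation by confluent hypergeometric functions, giving gamma-function formulas for the entries of $C_k$;
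3. explicit Wigner coefficients, and the action of quantum minors on the GT basis;
4. Stirling's formula, followed by a search for the dominant term in a multiple sum.

The proof below replaces all four by one elementary lemma on symmetric matrices. Its only input from representation theory is the three facts above. The error bound and the row/column distinction are also additions to [X1].

There are related realizations of the Robinson–Schensted correspondence. Date, Jimbo and Miwa [DJM] obtained it from $U_q(\mathfrak{gl}_n)$ at $q=0$. Brochier, Gordon and White [BGW], building on [HKRW], obtained it by continuing eigenlines of Gaudin algebras. The idea that following eigenlines produces this correspondence is theirs, although we use none of their results.

Our tools are classical. Step 1 of Lemma 1 is the secular equation of a bordered diagonal matrix [G]. Step 3 is the argument behind the adiabatic theorem [BF, K], written out with an explicit corrector that handles both singular endpoints. Lemma 2 is a standard local description of bumping, in the spirit of [Fo].

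## 2. The analytic lemma

**Lemma 1.** *Consider a space with orthonormal basis $y_0$, $y_r$ $(r\in B)$, where $B$ is a finite set of positive integers. Let $E$ be the orthogonal projection onto $y_0$, and let $T$ be the real symmetric matrix*

$$
Ty_0=\eta_0y_0+\sum_{r\in B}c_ry_r,\qquad Ty_r=\eta_ry_r+c_ry_0\quad(r\in B).
$$

*Assume that the numbers $\eta_r$ $(r\in B)$ are distinct and are not eigenvalues of $T$. Let $x$ be a real unit eigenvector of $T$, with eigenvalue $\zeta$.*

*Move from $\zeta$ along the real line, upward if $\varepsilon=-1$ and downward if $\varepsilon=+1$. Let $\eta_b$ be the first of the $\eta_r$ $(r\in B)$ that is met, and put $b=0$ if none is met. Then $C(\varepsilon E,T)$ carries $x$ to $y_b$.*

**Proof.** Each $c_r$ is nonzero, since otherwise $\eta_r$ would be an eigenvalue. In this proof, primes denote $d/ds$.

*Step 1: the moving eigenvector.* Put

$$
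p(s)=y_0+\sum_{r\in B}\frac{c_r}{s-\eta_r}\,y_r,\qquad 
f(s)=s-\eta_0-\sum_{r\in B}\frac{c_r^2}{s-\eta_r}.
$$

Direct substitution gives

$$
(T-s)p=-fy_0,\qquad f'=\|p\|^2\ge1. \tag{4}
$$

So the unit vector $q=p/\sqrt{f'}$ satisfies $(T+fE)q=sq$. The $y_r$-components of $Tx=\zeta x$ show that $x$ is a multiple of $p(\zeta)$. Hence $f(\zeta)=0$, and we may assume $x=q(\zeta)$.

Let $I$ be the open interval from $\zeta$ to $\eta_b$ if $b\ne0$, and from $\zeta$ to $-\varepsilon\infty$ if $b=0$. On $I$ the function $f$ is increasing, and it is unbounded at the far end. Thus

$$
z=-\varepsilon f(s)/2\pi
$$

is a diffeomorphism $I\to(0,\infty)$, and equation (1) becomes

$$
z\,\frac{dF}{dz}=-i\kappa\,(T+fE)F. \tag{5}
$$

No coordinate of $p$ vanishes on $I\cup\{\zeta\}$, and the $y_b$-coordinate dominates at the far end. Therefore $\langle x,y_b\rangle\ne0$, and

$$
q\to\sigma y_b\quad(z\to\infty),\qquad\text{where }\sigma=\operatorname{sgn}\langle x,y_b\rangle .
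$$

*Step 2: the phase.* The formula for $f$ gives $s=\zeta+O(z)$ as $z\to0$, and $s=\eta_b-2\pi\varepsilon\delta_{b0}z+O(1/z)$ as $z\to\infty$. So there are a function $\phi$ with $d\phi/dz=s/z$ and a real constant $\theta$ such that

$$
\begin{aligned}
\phi&=\zeta\log z+o(1)&&(z\to0),\\
\phi&=\eta_b\log z-2\pi\varepsilon\delta_{b0}z+2\pi\theta+o(1)&&(z\to\infty).
\end{aligned}
$$

Neither depends on $h$. Write $C=C(\varepsilon E,T)$. Since $T^\circ y_b=\eta_by_b$, the definitions of $F_0$ and $F_\infty$ give

$$
F_0^{-1}e^{-i\kappa\phi}q\longrightarrow
\begin{cases}x&(z\to0),\\ \sigma e^{-ih\theta}C^{-1}y_b&(z\to\infty).\end{cases} \tag{6}
$$

*Step 3: the two limits differ by $O(1/h)$.* Differentiating (4) gives $(T-s)(p'/f')=p/f'-y_0$. Differentiating again gives

$$
(T-s)\Big(\frac{p'}{f'}\Big)'=\frac{2p'}{f'}-\frac{f''p}{(f')^2}=\frac{2q'}{\sqrt{f'}}.
$$

Define

$$
w=\frac{f}{2\sqrt{f'}}\Big(\frac{p'}{f'}\Big)'.
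$$

Since $Ep'=0$, we have $Ew=0$. Hence

$$
(T+fE-s)w=\frac f{f'}\,q'=z\frac{dq}{dz}.
$$

Together with (5) and $(T+fE-s)q=0$, this yields

$$
\begin{aligned}
\frac d{dz}\Big[F_0^{-1}e^{-i\kappa\phi}\Big(q+\frac i\kappa w\Big)\Big]
&=F_0^{-1}e^{-i\kappa\phi}\Big[\frac{i\kappa}z(T+fE-s)+\frac d{dz}\Big]\Big(q+\frac i\kappa w\Big)\\
&=\frac i\kappa\,F_0^{-1}e^{-i\kappa\phi}\,\frac{dw}{dz}.
\end{aligned} \tag{7}
$$

The rational functions $f^2/f'$ and $p'/f'$ have no real poles, because $f'\ge1$ and $f'$ has a double pole at each $\eta_r$, $r\in B$. At infinity they are $O(s^2)$ and $O(s^{-2})$ respectively. So the square of each coordinate of $w$ is a rational function bounded on $\mathbb R$. Each coordinate is therefore bounded and piecewise monotone on $I$, with finitely many pieces. Thus $w$ is bounded and has finite total variation $\operatorname{Var}w$. It does not depend on $h$.

Integrate (7) over $(0,\infty)$. By (6) and the unitarity of $F_0$,

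$$
\|x-\sigma e^{-ih\theta}C^{-1}y_b\|\le\frac{2\sup\|w\|+\operatorname{Var}w}{\kappa}.
$$

Applying the unitary operator $e^{ih\theta}C$ finishes the proof. ∎

## 3. Deletion and the largest letter

Let $n\ge2$, and let $S,R,j$ be as in the Theorem. A bar denotes the subtableau of entries $<n$. Let $\beta$ be the shape of $\bar S$, so that $\beta\prec\mu$. Put

$$
B=\{r:\ 1\le r<n,\ \beta_r>\lambda_{r+1}\}.
$$

Call the entry of $S$ in the box $\mu/\lambda$ the *corner entry*. With the convention $\min\emptyset=0$, define

$$
b=\begin{cases}
a&\text{if the corner entry is}<n,\\
a-1&\text{if it is }n,\text{ for row deletion},\\
\min\{r\in B:r\ge a\}&\text{if it is }n,\text{ for column deletion}.
\end{cases} \tag{8}
$$

**Lemma 2.** *If $b=0$, then $j=n$ and $\bar R=\bar S$. If $b>0$, then $(\bar R,j)$ is obtained from $\bar S$ by the same kind of deletion, starting at the last box of row $b$.*

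**Proof.** The carried letters weakly decrease, and a letter $<n$ never displaces an $n$. So $\bar S$ is untouched until a letter $<n$ is first picked up. From then on, the process is deletion in $\bar S$ from that box. It remains to locate the box. If the corner entry is $<n$, it is the corner itself. Suppose the corner entry is $n$.

In row deletion, $n$ leaves if $a=1$. Otherwise it displaces the last entry in row $a-1$ of $\bar S$.

In column deletion, $n$ passes through every column that ends in $n$, and displaces the bottom entry of the first column that does not. The letters $n$ in row $r$ occupy columns $\beta_r+1,\dots,\mu_r$, where $\beta_n=0$. For $r=a,a+1,\dots$ these ranges follow one another leftward without a gap, until the first $r\ge a$ with $\beta_r>\mu_{r+1}=\lambda_{r+1}$. For that $r$, column $\beta_r$ ends in the last box of row $r$ of $\bar S$. If there is no such $r$, then $n$ leaves. ∎

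## 4. Proof of the Theorem

We use induction on $n$. For $n=1$, the product (2) is empty and $\xi_S=\pm\xi_R\otimes v_1$.

Let $n\ge2$, and write $C^\varepsilon=\bar C\,C_n$ with $\bar C=C_2\cdots C_{n-1}$. There is an orthogonal decomposition into $\mathfrak{gl}_{n-1}$-modules

$$
L(\lambda)\otimes V=\big(L(\lambda)\otimes v_n\big)\ \oplus\ \bigoplus_{\nu\prec\lambda}L(\nu)\otimes\mathbb C^{n-1}. \tag{9}
$$

For $k<n$, the operators $E_k$ and $T_k$ preserve each summand. On the first summand $E_k=0$, so $\bar C=1$ there. On the summand indexed by $\nu$, the operator $\bar C$ is the matrix (2) for the $\mathfrak{gl}_{n-1}$-module $L(\nu)$.

Let $M$ be the span of the GT vectors of $\bar S$ in all copies of $L(\beta)$ inside (9). It contains $\xi_S$. It is invariant under $E_n$ and $T_n$, since they commute with $\mathfrak{gl}_{n-1}$. By the branching and Pieri rules, $M$ has a real orthonormal basis consisting of

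* one vector $y_0$ in the first summand, if $\beta\prec\lambda$;
* one vector $y_r$ in the summand $\nu=\beta-\square_r$, for each $r$ with $\beta-\square_r\prec\lambda$.

**Claim.** *$C_n$ carries $\xi_S$ to $y_b$, where $b$ is given by (8).*

Suppose the corner entry is $<n$. Then $\beta_a=\lambda_a+1$, so $y_a$ is the only basis vector. Thus $M$ is a line, $C_n=1$ on it, and $\xi_S=\pm y_a$.

Suppose the corner entry is $n$. Then $\beta\prec\lambda$, and the basis is $y_0$, $y_r$ $(r\in B)$. On $M$, the operator $E_n$ is the projection onto $y_0$. The compression of $T_n$ to $\ker E_n$ is $T_{n-1}$. By (3) for $\mathfrak{gl}_{n-1}$, this acts on $y_r$ by

$$
\eta_r=\beta_r-r .
$$

So $T_n|_M$ has the form in Lemma 1. By (3), its eigenvalues are among $\zeta_1>\dots>\zeta_n$, and $T_n\xi_S=\zeta_a\xi_S$. For $r\in B$, the inequalities $\lambda_r\ge\beta_r>\lambda_{r+1}$ give

$$
\zeta_r>\eta_r>\zeta_{r+1}.
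$$

The $\eta_r$ are therefore distinct and are not eigenvalues, so Lemma 1 applies.

Moving down from $\zeta_a$, the first $\eta_r$ met is the one with the least $r\in B$ such that $r\ge a$, if there is one. Moving up, none is met if $a=1$. If $a>1$, then $\beta_{a-1}\ge\mu_a>\lambda_a$, so $a-1\in B$ and $\eta_{a-1}$ is met first. This is exactly (8), and the Claim follows.

Now apply Lemma 2. If $b=0$, then $j=n$ and $y_0=\pm\xi_R\otimes v_n$. This vector is fixed by $\bar C$, and we are done.

If $b>0$, then $y_b$ is the GT vector of $\bar S$ in $L(\beta)\subset L(\beta-\square_b)\otimes\mathbb C^{n-1}$. Also $\xi_R$ is the GT vector of $\bar R$ in $L(\beta-\square_b)\subset L(\lambda)$. By induction, $\bar C$ carries $y_b$ to $\xi_R\otimes v_j$.

Compose this with the Claim. The phases add, and the error remains $O(1/h)$ by unitarity. The other basis vectors of $M$ lie in other summands of (9), so

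$$
\langle\xi_S,\xi_R\otimes v_j\rangle=\langle\xi_S,y_b\rangle\,\langle y_b,\xi_R\otimes v_j\rangle\ne0 .
$$

Hence the signs multiply as required, and $C^\varepsilon$ carries $\xi_S$ to $\xi_R\otimes v_j$. ∎

## 5. Conventions and a consequence

**Signs.** The Theorem holds for any choice of real GT vectors. We now read off its sign for the choice made in [X1, §5.1].

For $j\le k\le n$, let $a_k$ be the row in which the shapes formed by the entries $\le k$ of $S$ and of $R$ differ. In the convention of [X1], the coefficient $\langle\xi_S,\xi_R\otimes v_j\rangle$ has one factor $-1$ for each $k$ with $a_{k-1}<a_k$, and its other factors are nonnegative.

By Lemma 2, column deletion has no such $k$, so the sign is $+1$. In row deletion, $a_k$ falls from $a_n=a$ to $a_j=1$ in steps of $0$ or $1$, so the sign is $(-1)^{a-1}$.

**Orientation.** Take $n=2$, $L(\lambda)=V$, and let $S$ be the row $[1\;2]$. Then $T_2$ is the flip and $\xi_S=(v_1\otimes v_2+v_2\otimes v_1)/\sqrt2$. Row deletion gives $v_1\otimes v_2$, while column deletion gives $v_2\otimes v_1$.

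Put $\rho=|\langle C^{+}\xi_S,v_2\otimes v_1\rangle|^2$. For $u_1<u_2$, the monodromy relation of [X1, §3.1] reads

$$
C^+e^{-hT_2}(C^+)^{-1}=e^{-hT_1}S_-S_+,
$$

where the Stokes matrices $S_-$ and $S_+$ are lower and upper unitriangular. Its diagonal entry at $v_2\otimes v_1$ gives $\rho e^{-h}+(1-\rho)e^h=1$. Hence

$$
\rho=\frac1{1+e^{-h}}\longrightarrow1 .
$$

This confirms, independently of our proof, that the chamber $u_1<u_2$ gives column deletion.

**The Robinson–Schensted correspondence.** Iterating the Pieri rule splits $V^{\otimes N}$ into irreducible summands indexed by standard tableaux $Q$. Let $\xi_{P,Q}$ be the GT vector of $P$ in the summand $Q$. Let $D_m$ be the matrix $C^-$ for the module $V^{\otimes m}$, acting on the first $m+1$ tensor factors. Applying the Theorem $N-1$ times gives a real $\theta$ with

$$
D_1D_2\cdots D_{N-1}\,e^{ih\theta}\xi_{P,Q}=\pm\,v_{j_1}\otimes\cdots\otimes v_{j_N}+O(1/h).
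$$

Here $j_1\cdots j_N$ is the word with insertion tableau $P$ and recording tableau $Q$. The sign is $+$ once the signs $(-1)^{a-1}$ are absorbed into the embeddings. This recovers [X1, Theorem 1.4], with the same correction of orientation.

## Appendix. The solutions $F_0,F_\infty$ and the product (2)

This appendix reproves background that [X1] takes as known. Fix $h$, and use superscripts to indicate the pair $(U,T)$.

For a matrix function $G$, call $\Delta=dG/dz-i(hU-\kappa T/z)G$ its *defect*. If $F$ is a unitary solution of (1), then $\frac d{dz}(F^{-1}G)=F^{-1}\Delta$. So if $\|\Delta\|$ is integrable at $0$ or at $\infty$, exactly one solution is asymptotic to $G$ there. At the point $z$, it differs from $G$ by at most the integral of $\|\Delta\|$ between $z$ and that endpoint.

Taking $G=z^{-i\kappa T}$ constructs $F_0$. Taking $G=F_0^{\tilde U,T}$ then gives

$$
\|F_0^{U,T}-F_0^{\tilde U,T}\|\le h\|U-\tilde U\|\,z. \tag{10}
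$$

Next suppose $T-\tilde T=2\pi[U,X]$ with $\tilde T$ Hermitian, and let $\tilde F$ be a unitary solution for $(U,\tilde T)$. The defect of $G=(1+X/z)\tilde F$ is

$$
z^{-2}\big(i\kappa(TX-X\tilde T)-X\big)\tilde F .
$$

Taking $\tilde T=T^\circ$ constructs $F_\infty$. For general $\tilde T$ we have $\tilde T^\circ=T^\circ$, and so

$$
\|F_\infty^{U,T}-F_\infty^{U,\tilde T}\|\le\big(2+\kappa\|T\|+\kappa\|\tilde T\|\big)\|X\|/z. \tag{11}
$$

**Proposition.** *Let $g_k=\varepsilon(u_k-u_{k-1})>0$ for $2\le k\le n$. As all ratios $g_{k+1}/g_k$ tend to infinity,*

$$
C(u)=\prod_{k=2}^n\Big(g_k^{-i\kappa T_{k-1}}\,C_k\,g_k^{\,i\kappa T_k}\Big)+o(1),
$$

*with the factors ordered from left to right.*

**Proof.** Adding a scalar to $u$ does not change $C(u)$, so assume $u_1=0$. Put $U_k=\sum_{l\le k}u_lE_l$. Fix $k\ge2$, and choose $z$, depending on $u$, with $\|U_{k-1}\|z\to0$ and $g_kz\to\infty$.

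The matrix $T_k-T_{k-1}$ has nonzero blocks only in positions $(l,k)$ and $(k,l)$ with $l<k$. So it has the form $2\pi[U,X]$ with $X=O(1/g_k)$, both for $U=U_k$ and for $U=u_kE_k$. Moreover $D=e^{ihu_kE_kz}$ commutes with $U_{k-1}$ and $T_{k-1}$. By (10) and (11), the following hold at $z$ up to $o(1)$:

$$
\begin{aligned}
F_0^{U_k,T_k}&\approx F_0^{u_kE_k,T_k},\\
F_\infty^{U_k,T_k}&\approx D\,F_\infty^{U_{k-1},T_{k-1}},\\
F_\infty^{u_kE_k,T_k}&\approx D\,z^{-i\kappa T_{k-1}}\approx D\,F_0^{U_{k-1},T_{k-1}}.
\end{aligned}
$$

All these matrices are unitary, so

$$
C(U_k,T_k)=C(U_{k-1},T_{k-1})\,C(u_kE_k,T_k)+o(1).
$$

Rescaling the variable in (1) gives $C(u_kE_k,T_k)=|u_k|^{-i\kappa T_{k-1}}C_k|u_k|^{i\kappa T_k}$. Since $|u_k|/g_k\to1$ and $C(U_1,T_1)=1$, the result follows by induction. ∎

Put $g_1=1$, $H_1=T_1$ and $H_k=(C_2\cdots C_k)T_k(C_2\cdots C_k)^{-1}$. Moving the powers of the $g_k$ to the outside, the Proposition reads

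$$
C(u)=\Big(\prod_{k=1}^{n-1}(g_{k+1}/g_k)^{-i\kappa H_k}\Big)\;C^\varepsilon\;g_n^{\,i\kappa T_n}+o(1).
$$

Thus $C(u)$ converges to $C^\varepsilon$ once the oscillating unitary factors on its two sides are removed. This is the sense in which (2) is the regularized limit.
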